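\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{items}{\begin{enumerate}[topsep=3pt,itemsep=2pt,parsep=0pt,label=\textup{(\roman*)}]}{\end{enumerate}}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\renewcommand{\O}{\mathscr O}
\newcommand{\C}{\mathscr C}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ori}{\mathrm{or}}

\title{Differential Graded Manifolds of Arbitrary Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
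\sloppy
\maketitle

\begin{abstract}
Behrend, Liao and Xu proved that dg manifolds of positive amplitude form a category of fibrant objects. We extend their theorem to all finite amplitudes, by letting each object carry a closed subset of its classical locus. We also show that the extension is false for the unmodified category: once coordinates of degree one are admitted, no structure of category of fibrant objects has \'etale weak equivalences, whatever the fibrations are. Finally, we prove a global inverse function theorem in arbitrary amplitude. A morphism has a homotopy inverse near the classical locus if and only if it is \'etale and a homotopy equivalence on leaves.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

\subsubsection*{Dg manifolds}

A dg manifold is a finite-dimensional $\zz$-graded manifold $X$ with a vector field $Q$ of degree $1$ such that $Q^2=0$. It has amplitude $[-m,n]$ if its coordinates have degrees between $-n$ and $m$. Coordinates of negative degree describe derived intersections, and coordinates of positive degree describe infinitesimal quotients, such as Lie algebroids. For $0\le m\le\infty$, let $\C_m$ be the category of dg manifolds all of whose coordinates have degree at most $m$. Thus $\C_\infty$ contains all dg manifolds. The zeros of $Q$ form the \emph{classical locus} $X_\cl$. At such a point the tangent space is a complex, and a morphism is \emph{\'etale} if it induces quasi-isomorphisms of all these complexes.

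The category $\C_0$ is equivalent to the category of derived manifolds of Behrend, Liao and Xu \cite{BLX,BLX1}. Their main theorem makes it a category of fibrant objects in the sense of Brown \cite{Bro}. The fibrations are the submersions, and the weak equivalences are the \'etale morphisms which are bijective on classical loci. Carchedi \cite{Car} then proved their conjecture that these weak equivalences are the quasi-isomorphisms, and identified the localization with the $\infty$-category of derived manifolds.

When coordinates of positive degree are present, the comparable results known to us keep the base fixed. Rogers \cite{Rog} treats Lie $n$-algebras, Nuiten \cite{Nui} treats $L_\infty$-algebroids over a given dg algebra, and Cattaneo and Jiang \cite{CJ,Jia} treat $L_\infty$ spaces and transitive $L_\infty$-algebroids over a given dg manifold. There are also homotopy theories of the corresponding global objects, the higher groupoids \cite{RZ,Zen}. In this paper the base varies and the amplitude is arbitrary.

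A \emph{supported dg manifold} is a pair $(X,S)$, where $S$ is a closed subset of $X_\cl$. Taking $S=X_\cl$ makes $\C_\infty$ a full subcategory of the category of such pairs.

\begin{thmA}
Supported dg manifolds form a category of fibrant objects. The fibrations are the submersions. The weak equivalences are the morphisms which are \'etale along the support and restrict to a diffeomorphism of supports. On $\C_0$, this structure restricts to that of Behrend, Liao and Xu.
\end{thmA}

The path space of \cite{BLX} is obtained by homotopy transfer from an infinite-dimensional one, and positivity of the amplitude is what makes the transfer finite. Ours is an open part of the product of $X$ with a contractible linear dg manifold. Its second endpoint map is the flow of a vector field $[Q,h]$. This is a differentiable version of the classical cylinder of a Sullivan algebra \cite[Section 2.2]{FOT}, made global in the manner of Gromov's sprays \cite{Gro}. Such flows are also familiar as gauge transformations \cite{BKS}.

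\subsubsection*{The necessity of supports}

One would prefer a theorem about $\C_\infty$ itself, or at least about $\C_1$. There is none, even if both classes of morphisms may be chosen freely.

\begin{thmB}
Let $0\le m\le\infty$. The category $\C_m$ admits a structure of category of fibrant objects in which every weak equivalence is \'etale if and only if $m=0$.
\end{thmB}

Nothing is assumed here about the fibrations, or about the effect of weak equivalences on classical loci. We deduce from the axioms that a path fibration over $T[1]S^2$ would give a finite-dimensional manifold which behaves cohomologically like the loop space of $S^2$.

\subsubsection*{Inverse function theorem}

The localization of $\C_\infty$ at its natural class of equivalences can nevertheless be computed. The classical locus is partitioned into immersed submanifolds, the \emph{leaves}. For a Lie algebroid they are the orbits, and in $\C_0$ they are points. Call a morphism a \emph{leafwise equivalence} if it is \'etale, induces a bijection between the sets of leaves, and maps each leaf to the corresponding one by a homotopy equivalence. A homotopy is a morphism $X\times T[1]\rr\to Y$.

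\begin{thmC}
A morphism of dg manifolds is a leafwise equivalence if and only if its germ along the classical locus has a homotopy inverse. Consequently, leafwise equivalences are quasi-isomorphisms, and the morphisms in the localization of $\C_\infty$ at the leafwise equivalences are the homotopy classes of germs.
\end{thmC}

In $\C_0$, results of this kind are due to Behrend, Liao and Xu \cite{BLX,BLX2} and to Amorim and Tu \cite{AT}. For Lie algebroids, Crainic \cite{Cra} proved that cohomology is invariant under pullback along submersions with acyclic fibers. Homotopy equivalences and Morita equivalences of Lie algebroids are studied in \cite{JM} and \cite{Lac}. Our proof borrows Gromov's device of composing sprays \cite{Gro}.

\subsection*{Notations and conventions}

Manifolds are $C^\infty$, Hausdorff and second countable, and may be empty. A map defined on a subset of a manifold is \emph{smooth} if it locally extends to a smooth map. This defines diffeomorphisms between subsets. Cohomology of spaces has real coefficients, and $I=[0,1]$.

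Graded manifolds are those of \cite{KS,Vys}. They have a fixed finite number of coordinates. A homogeneous function is locally a formal series in the coordinates of non-zero degree, with smooth coefficients. In $\C_0$ and $\C_1$, and for Lie $n$-algebroids, these series are polynomials for degree reasons. We write $\O_X$ for the structure sheaf and $\O(X)$ for its global sections. Points and open subsets of $X$ are those of its base manifold.

We use the following standard facts.
\begin{items}
\item Partitions of unity exist, the inverse function theorem holds, and submersions can be pulled back, with the expected base and tangent spaces \cite{Vys}. A \emph{submersion} is a morphism which is surjective on all graded tangent spaces.
\item A vector field of degree $0$ has a unique flow, defined as long as the flow of the underlying vector field on the base is defined \cite[Theorem 3.10]{SV}. (The remaining flow equations form a recursive sequence of linear differential equations.) The flow preserves the vector fields which commute with its generator.
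\item For sheaves of sets on a metrizable space, a section over a closed subset extends to a neighborhood, and softness is a local property \cite[II.3.3.1, II.3.4.1]{God}.
\end{items}
An object given \emph{near} a closed set is a germ along that set. By (iii), germs along the members of a locally finite closed cover can be glued if they agree near the intersections.

\section{The category of dg manifolds}

\subsection{\'Etale morphisms}

A point $x$ of a dg manifold $X$ is \emph{classical} if $(Qf)(x)=0$ for all functions $f$. Equivalently, it defines a morphism from the final object $\ast$. At a classical point, the formula $\partial(v(x))=[Q,v](x)$ defines a differential on $T_xX$. Up to sign, it is dual to the differential $d_xf\mapsto d_x(Qf)$ on $T^*_xX$.

Let $W$ be a graded coordinate space with finitely many coordinates $\eta^a$, and let $W_0$ be its base. We write $DW=T[1]W$ for the dg manifold with coordinates $\eta^a$ and $\theta^a=Q\eta^a$. Its classical locus is $W_0$, and its tangent complexes are acyclic. A morphism $T\to DW$ is the same as a tuple $w=(w^a)$ of functions on $T$ with $\deg w^a=\deg\eta^a$, subject to no equation. These tuples form an $\O(T)^0$-module $W(T)$.

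\begin{lem}\label{local}
Suppose that $p:X\to Y$ is submersive and \'etale at a classical point $x$. Then a neighborhood of $x$ is isomorphic over $Y$ to an open part of some $Y\times DW$. In particular, $p$ has a local section through $x$.
\end{lem}
\begin{proof}
The kernel $K$ of $T_xp$ is acyclic. So there are functions $\eta^a$ such that the differentials of the $\eta^a$ and the $Q\eta^a$ restrict to a basis of $K^*$. The morphism $(p,\eta):X\to Y\times DW$ has invertible derivative at $x$.
\end{proof}

\begin{lem}[Lifting lemma]\label{lift}
Let $p:X\to Y$ and $g:T\to Y$ be morphisms, and let $A\subset K\subset T_\cl$ be closed subsets. Let $s:K\to X_\cl$ be a smooth lift of $g|_K$, such that $p$ is submersive and \'etale along $s(K)$. Let $\sigma:T\to X$ be a morphism given near $A$, which lifts $g$ and agrees with $s$ at the points of $K$ near $A$. Then $\sigma$ extends to a lift of $g$ near $K$ which agrees with $s$ on $K$.
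\end{lem}
\begin{proof}
We must show that the sheaf $\mathscr L$ on $K$ of germs of lifts agreeing with $s$ is soft. This is a local question, so by Lemma~\ref{local} we may take $X=Y\times DW$. Then $s$ is given by a smooth map $s_W:K\to W_0$, and $\mathscr L$ is the sheaf of germs of tuples $w$ whose values on $K$ are given by $s_W$. Locally such a tuple exists, because $s_W$ is smooth. Subtracting it identifies $\mathscr L$ with a sheaf of $\O_T^0|_K$-modules, which is soft by partitions of unity.
\end{proof}

\subsection{Cohomology}

Put $H^*(X)=H^*(\O(X),Q)$. A \emph{quasi-isomorphism} is a morphism inducing an isomorphism on $H^*$. For a closed subset $S$, let $\O(X)_S$ be the complex of germs of functions along $S$.

We say that $N$ is \emph{of de Rham type} if $N\to\ast$ is \'etale. By Lemma~\ref{local}, $N_\cl$ is then a submanifold of the base. An example is $T[1]B$, for a manifold $B$.

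\begin{lem}\label{coh}
\begin{items}
\item If $X_\cl=\emptyset$, there is a function $\xi$ of degree $-1$ with $Q\xi=1$.
\item For every $X$, the restriction $\O(X)\to\O(X)_{X_\cl}$ is a quasi-isomorphism.
\item For $N$ of de Rham type, $H^*(N)\cong H^*(N_\cl)$, naturally in $N$.
\end{items}
\end{lem}
\begin{proof}
(i) Near each point there is a function $f$ of degree $-1$ such that $Qf$ has positive values. Since $Q(\rho f)$ and $\rho\,Qf$ have the same values when $\deg\rho=0$, a partition of unity gives a global such $f$. Take $\xi=f/Qf$.

(ii) The restriction is surjective. Choose $\xi$ as in (i) on the complement of $X_\cl$. Multiplication by $\xi$ contracts the kernel.

(iii) Near a classical point, $N$ is isomorphic to $DW$ near $0$. Let $m_t$ be multiplication by $t$ on $DW$, and put $k=\sum\eta^a\,\partial/\partial\theta^a$. Since $[Q,k]$ is the Euler vector field, the operator $f\mapsto\int_0^1m_t^*(kf)\,dt/t$ contracts the stalk at $0$ onto the constants. So the constant sheaf $\rr$ on $N_\cl$ is quasi-isomorphic to the complex of soft sheaves $\O_N|_{N_\cl}$. This complex may be unbounded, but its sections compute cohomology because $N_\cl$ has finite dimension. Now use (ii).
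\end{proof}

\section{The path space}

\subsection{Sprays}

\begin{prop}\label{spray}
For every $Y\in\C_m$ there are a space $W$ with $DW\in\C_m$, and an automorphism $\Phi$ of the dg manifold $Y\times DW$ over $DW$, such that
$$e=\pr\circ\Phi:Y\times DW\longrightarrow Y$$
has the following properties.
\begin{items}
\item On $Y\times0$, it is the identity.
\item For every point $y$ of $Y$, the derivative of $e$ at $(y,0)$ maps $T_0DW$ onto $T_yY$.
\end{items}
\end{prop}
\begin{proof}
The graded tangent spaces of $Y$ form a vector bundle of finite rank over the base. So there are finitely many homogeneous vector fields $v_a$, of degrees at least $-m$, whose values span every tangent space. For a vector field $v$ of degree $0$, write $\bar v$ for the underlying vector field on the base. Consider the vector fields
\begin{equation}\label{bounded}
\bar v_a\quad(\deg v_a=0),\qquad \overline{[Q,v_a]}\quad(\deg v_a=-1).
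\end{equation}
Multiplying $v_a$ by a function of degree $0$ multiplies the corresponding field in \eqref{bounded} by the underlying function. We may therefore assume that these fields are bounded for a complete Riemannian metric.

Let $W$ have coordinates $\eta^a$ of degree $-1-\deg v_a$. On $Y\times DW$, put
$$h=\sum_a\eta^av_a\,,\qquad
\Theta=[Q,h]=\sum_a\theta^av_a+\sum_a(-1)^{\deg\eta^a}\eta^a[Q,v_a]\,.$$
The vector field $\Theta$ has degree $0$, commutes with $Q$, and annihilates $\eta^a$ and $\theta^a$. Over each point of $DW$, the field $\bar\Theta$ is a constant linear combination of the fields \eqref{bounded}. So it is complete, and the flow $\Phi_t$ of $\Theta$ exists for all $t$. It consists of dg automorphisms over $DW$. Put $\Phi=\Phi_1$.

Let $J$ be the ideal generated by the $\eta^a$ and $\theta^a$. The coefficients of $\Theta$ lie in $J$, so $\Phi_t^*\equiv\id$ modulo $J$. This gives (i). Substituting this congruence in $\frac{d}{dt}\Phi_t^*f=\Phi_t^*\Theta f$, we find
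$$e^*f\equiv f+\sum_a\theta^av_a(f)+\sum_a(-1)^{\deg\eta^a}\eta^a[Q,v_a](f)\pmod{J^2}$$
for functions $f$ on $Y$. So the derivative of $e$ at $(y,0)$ sends $\partial/\partial\theta^a$ to $v_a(y)$. This gives (ii).
\end{proof}

We call the morphism $e$ so constructed a \emph{spray} of $Y$. For $a:T\to Y$ and $w\in W(T)$, we write
$$a\cdot w=e\circ(a,w):T\longrightarrow Y\,.$$
Then $a\cdot0=a$. If $t$ is the coordinate of $\rr$, then $a\cdot(tw):T\times T[1]\rr\to Y$ is a homotopy from $a$ to $a\cdot w$. Both $e$ and $\pr$ are \'etale. Hence $a\cdot w$ is \'etale at a classical point if and only if $a$ is.

\subsection{Categorical structure}

\begin{defn}
A \textbf{supported dg manifold} is a pair $(X,S)$ with $S\subset X_\cl$ closed. A \textbf{morphism} $f:(X,S)\to(Y,S')$ is a morphism of dg manifolds with $f(S)\subset S'$. It is a \textbf{fibration} if it is a submersion. It is a \textbf{weak equivalence} if it is \'etale at every point of $S$ and $f:S\to S'$ is a diffeomorphism. A \textbf{trivial fibration} is a morphism with both properties.
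\end{defn}

The next theorem contains Theorem~A.

\begin{thm}\label{main}
For each $0\le m\le\infty$, the pairs $(X,S)$ with $X\in\C_m$ form a category of fibrant objects. For $m=0$, so do the pairs $(X,X_\cl)$, and the weak equivalences between them are the \'etale morphisms which are bijective on classical loci.
\end{thm}
\begin{proof}
Both classes contain the isomorphisms and are closed under composition. The final object is $(\ast,\ast)$, and every morphism to it is a fibration. Two out of three holds for diffeomorphisms of supports. It then holds for weak equivalences, by comparing tangent complexes at corresponding points.

\emph{Base change.} The pullback of a fibration $p:(X,S)\to(Y,S')$ along $g:(T,S'')\to(Y,S')$ is $(X\times_YT,\,S\times_{S'}S'')$. Its projection to $T$ is a submersion, and the tangent maps of this projection have the same kernels as those of $p$. If $p$ is a trivial fibration, these kernels are acyclic along the support. Moreover, $z\mapsto((p|_S)^{-1}(g(z)),z)$ is then a smooth inverse on supports. So the projection is a trivial fibration.

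\emph{Factorization.} Let $f:(X,S)\to(Y,S')$ be a morphism, and choose a spray of $Y$. The morphism $f'=e\circ(f\times\id):X\times DW\to Y$ is a submersion on an open neighborhood $X'$ of $X\times0$. Thus $f$ factors as
\begin{equation}\label{fact}
(X,S)\longrightarrow(X',S\times0)\xrightarrow{\ f'\ }(Y,S')\,.
\end{equation}
The second arrow is a fibration. The first is a weak equivalence, because $T_0DW$ is acyclic. This proves the first assertion.

Now let $m=0$. Pullbacks preserve the condition $S=X_\cl$. So does the factorization \eqref{fact}, because all $\eta^a$ have negative degree and hence $W_0=0$. Finally, suppose that $f$ is \'etale and bijective on classical loci. Then so is $f'$. The local sections of $f'$ given by Lemma~\ref{local} show that the inverse bijection is smooth.
\end{proof}

In particular, homotopy fibered products exist. An explicit path space for $(Y,S)$ is the open part of $Y\times DW$ on which $(\pr,e):Y\times DW\to Y\times Y$ is a submersion, with support $S\times0$.

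\begin{ex}
Let $Y=\mathfrak g[1]$ for a Lie algebra $\mathfrak g$, and take the constant vector fields as $v_a$. Then $W=\mathfrak g$. The homotopy fibered product $\ast\times^h_Y\ast$ is a neighborhood of $0$ in the manifold $\mathfrak g$, supported at $0$. It is the germ underlying the local Lie group. Its support is smaller than its classical locus when $\mathfrak g\ne0$.
\end{ex}

The other two main results of \cite{BLX} extend as well.

\begin{prop}
Let $f:(X,S)\to(Y,S')$ be a weak equivalence. Then $\O(Y)_{S'}\to\O(X)_S$ is a quasi-isomorphism. If $f$ is also a fibration, it has a support-preserving section near $S'$.
\end{prop}
\begin{proof}
The second claim is Lemma~\ref{lift} with $g=\id_Y$, $K=S'$ and $A=\emptyset$.

For the first, apply the second claim to $f'$ in \eqref{fact}. Near $S'$, we get $g:Y\to X$ and $w$ such that $(fg)\cdot w=\id$, $g(S')\subset S$, and $w$ has value $0$ on $S'$. The homotopy $(fg)\cdot(tw)$ fixes the points of $S'$. Integration over $t\in I$ shows that $g^*f^*=\id$ on the cohomology of germs. Moreover, $g$ is a weak equivalence. The same argument, applied to $g$, shows that $g^*$ is injective. Hence $g^*$ and $f^*$ are isomorphisms.
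\end{proof}

\section{The necessity of supports}

The case $m=0$ of Theorem~B is the theorem of \cite{BLX}. Throughout this section we let $m\ge1$, and we suppose that $\C_m$ has a structure of category of fibrant objects in which all weak equivalences are \'etale. The words \emph{fibration} and \emph{weak equivalence} now refer to this structure. We shall reach a contradiction.

We use two general results of Brown \cite[Factorization Lemma; \S4, Lemma 1]{Bro}.
\begin{enumerate}[label=(B\arabic*),topsep=3pt,itemsep=2pt]
\item Every morphism is of the form $p\circ s$, where $p$ is a fibration and $s$ is a section of a trivial fibration.
\item Base change along any morphism $T\to N$ preserves weak equivalences between fibrations over $N$.
\end{enumerate}

\subsection{Fibrations}

\begin{lem}\label{subm}
A fibration $f:X\to Y$ is submersive at every classical point $x$.
\end{lem}
\begin{proof}
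Let $y=f(x)$. Let $P$ be the pullback in $\C_m$ of $f$ along a morphism $g:Y'\to Y$, and let $z=(x,y')$ be a classical point of $P$. We claim that
\begin{equation}\label{tang}
T_zP=T_xX\times_{T_yY}T_{y'}Y'\,.
\end{equation}
Let $T$ have a point as base and coordinates $\xi,\zeta_1,\dots,\zeta_r$, where $\deg\xi=-1$, $\deg\zeta_i=\pm1$ and $Q=\partial/\partial\xi$. Let $\rr[1]$ have the coordinate $\epsilon$ of degree $1$, with $Q=0$. Both lie in $\C_1$. The morphisms $T\times\rr[1]\to X$ which are constant with value $x$ on $T$ are the cochain maps $T_x^*X\to\epsilon\,\O(T)$. The same holds for $P$, $Y$ and $Y'$. So taking cochain maps into $\epsilon\,\O(T)$, or into any direct summand of it, turns the square of cotangent complexes into a cartesian square. Given $j$, we can choose the $\zeta_i$ so that the complex $\rr\xrightarrow{\sim}\rr$ in degrees $j-1,j$ is such a summand. Cochain maps into this complex are arbitrary linear forms in degree $j$. This proves \eqref{tang}.

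Choose a spray of $Y$. Put $Y'=\rr\times DW$, where $Q=0$ on $\rr$, and $g(t,w)=y\cdot(tw)$. The points $z_t=(x,(t,0))$ form a curve of classical points of $P$. The derivative of $g$ at $(t,0)$ is surjective for $t\neq0$, and it is zero for $t=0$. Since the dimension of $T_{z_t}P$ does not depend on $t$, formula \eqref{tang} shows that $T_xf$ is surjective.
\end{proof}

It follows that, near their classical loci, pullbacks of fibrations are the usual pullbacks of submersions. In particular, such a pullback of three objects of de Rham type is of de Rham type. By Lemma~\ref{local}, a fibration between objects of de Rham type induces a submersion of classical loci.

\subsection{Contractible objects}

Call $N$ \emph{contractible} if $N\to\ast$ is a weak equivalence. Such an $N$ is of de Rham type, and every projection $N\times Y\to Y$ is a trivial fibration. The fibers of a trivial fibration over classical points are contractible.

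\begin{lem}\label{nonempty}
If $N$ is contractible, then $N_\cl\neq\emptyset$.
\end{lem}
\begin{proof}
Suppose otherwise, and choose $\xi$ with $Q\xi=1$. Let $N^\natural$ be $N$ with the zero vector field. On $N\times N$, use subscripts for the two factors. Since $\xi_1^2=0$, the operator $1+\xi_1Q_2$ is an automorphism of the structure sheaf, and
$$Q_1(1+\xi_1Q_2)=(1+\xi_1Q_2)(Q_1+Q_2)\,.$$
So $N\times N^\natural$ is isomorphic to the contractible object $N\times N$. By two out of three, $N^\natural$ is contractible. All its points are classical, and its tangent complexes are acyclic with zero differential. So all tangent spaces of $N$ vanish, and every point of $N$ is classical. Thus $N$ is empty. But then $\emptyset=N\times\rr\to\rr$ and $\emptyset\to\ast$ are weak equivalences. Hence so is $\rr\to\ast$, which is not \'etale.
\end{proof}

So trivial fibrations are surjective on classical loci. By (B1), the source of a weak equivalence has a classical point whenever the target has one.

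\begin{lem}\label{triv}
Let $G\to N$ be a fibration with $N$ contractible. For every $T\to N$, the morphism $T\times_NG\to T\times G$ is a weak equivalence. If $G_\cl\ne\emptyset$, then $G_\cl\to N_\cl$ is surjective.
\end{lem}
\begin{proof}
The graph $G\to N\times G$ is a section of a trivial fibration. So it is a weak equivalence between fibrations over $N$, and (B2) applies. For the last claim, take $T=\ast$.
\end{proof}

\begin{lem}\label{conn}
If $N$ is contractible, then $N_\cl$ is connected.
\end{lem}
\begin{proof}
Otherwise, Lemma~\ref{coh}(iii) gives a cocycle $a\in\O(N)^0$ which takes both values $0$ and $1$ on $N_\cl$. Factor $0:\ast\to\rr$ through a fibration $E\to\rr$ with $E$ contractible. For $t\in\rr$, pull it back along the morphism $ta:N\to\rr$. The pullback has a classical point, so its classical locus surjects onto $N_\cl$. Hence $t$ is in the image of $E_\cl\to\rr$. But this map is given by a cocycle, so it is locally constant and has countable image.
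\end{proof}

The next step uses coordinates of negative degree to detect cohomology classes of arbitrarily high degree. This is why the case $m=1$ is included.

\begin{prop}\label{acyclic}
If $N$ is contractible, then $H^j(N_\cl)=0$ for all $j\ge1$.
\end{prop}
\begin{proof}
We use induction on $j$, for all $N$ at once. By Lemma~\ref{coh}(iii), a class in $H^j(N_\cl)$ is represented by a cocycle $\alpha\in\O(N)^j$.

Let $V$ have coordinates $u$ and $v$ of degrees $-1$ and $-j$, with $Q=0$. Define
$$X=\big(N\times V,\ Q_N+\alpha v\,\partial/\partial u\big)\in\C_m\,.$$
The projection $X\to N$ and the zero section $N\to X$ are morphisms, and they identify $X_\cl$ with $N_\cl$. The inclusion $V\to X$ of the fiber over a classical point is also a morphism. By (B1), it factors as
$$V\xrightarrow{\ s\ }X'\xrightarrow{\ p\ }X\,,$$
where $p$ is a fibration and $s$ is a section of a trivial fibration $r:X'\to V$. The base of $V$ is a point. So $B=X'_\cl$ is the classical locus of the fiber of $r$, and is a connected manifold.

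\smallskip\noindent\textbf{Claim.} The pullback of $[\alpha]$ along $p:B\to N_\cl$ vanishes.

By Lemma~\ref{lift}, the projection $V\times T[1]B\to V$ lifts to a morphism $\sigma:V\times T[1]B\to X'$ which is the identity on $B$. Put $\tau=p\sigma$. In $\Omega(B)\otimes\O(V)$ we have
\begin{equation}\label{uv}
d(\tau^*u)=\tau^*\alpha\cdot\tau^*v\,.
\end{equation}
The algebra $\O(V)$ lies in degrees $\le0$, and $\O(V)^0=\rr$. Therefore
$$\tau^*\alpha=\alpha_0+(\text{form degree}>j),\qquad
\tau^*v=v_0+(\text{form degree}>0).$$
Here $\alpha_0\in\Omega^j(B)$ represents the pullback of $[\alpha]$. The function $v_0:B\to\O(V)^{-j}$ is constant, because $\tau^*v$ is closed and $B$ is connected.

Let $b=s(\ast)$. Both $s$ and $\sigma(\,\cdot\,,b)$ are sections of $r$ through $b$. Since $r$ is \'etale, they induce the same map on the cohomology of cotangent complexes. The covector $d_b(p^*v)$ is closed, and the cotangent complex of $V$ has zero differential. So $v_0$ has the same linear part as $s^*p^*v=v$. In particular, $v_0\ne0$. The part of \eqref{uv} of form degree $j$ says that $\alpha_0\otimes v_0$ is exact. This proves the claim.

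\smallskip
Let $N'\to N$ be the pullback of $p$ along the zero section. It is a fibration, and $N'_\cl=B$. Factor a classical point of $N'$ through a fibration $N''\to N'$ with $N''$ contractible. The composite $N''\to N$ is a trivial fibration, by two out of three. Hence $N''_\cl\to N_\cl$ is a submersion whose fibers are classical loci of contractible objects. These are non-empty and connected, and by induction they have no cohomology in degrees $0<i<j$. By Lemma~\ref{top}, the map $H^j(N_\cl)\to H^j(N''_\cl)$ is injective. It factors through $H^j(B)$, so $[\alpha]=0$.
\end{proof}

\begin{cor}\label{homology}
A weak equivalence between objects of de Rham type induces an isomorphism on the cohomology of classical loci.
\end{cor}
\begin{proof}
For trivial fibrations, this follows from Lemmas~\ref{nonempty}, \ref{conn} and~\ref{top}, and Proposition~\ref{acyclic}. The general case follows from (B1).
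\end{proof}

\subsection{Proof of Theorem B}

Let $\Sigma=T[1]S^2$. Factor each point $x:\ast\to\Sigma$ through a fibration $N_x\to\Sigma$ with $N_x$ contractible. The image $U_x\subset S^2$ of $(N_x)_\cl$ is an open neighborhood of $x$. If $U_x$ meets $U_y$, then $N_x\times_\Sigma N_y$ has a classical point. By Lemma~\ref{triv}, its classical locus surjects onto those of $N_x$ and $N_y$, so $U_x=U_y$. Since $S^2$ is connected, $U_x=S^2$.

Fix $N=N_x$, with the surjective submersion $\pi:N_\cl\to S^2$. Put $G=N\times_\Sigma N$, fibered over $N$ by the first projection. By Lemma~\ref{local}, each point of $S^2$ has a neighborhood $U$ with a section $T[1]U\to N$. For every open disk $U'\subset U$, Lemma~\ref{triv} gives a weak equivalence
$$T[1]U'\times_\Sigma N=T[1]U'\times_NG\longrightarrow T[1]U'\times G\,.$$
By Corollary~\ref{homology}, we get isomorphisms $H^q(G_\cl)\to H^q(\pi^{-1}U')$, compatible with shrinking $U'$. So the sheaf $R^q\pi_*\rr$ is locally constant with stalk $H^q(G_\cl)$. It is constant, as $S^2$ is simply connected.

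Since $G_\cl$ is a non-empty manifold of finite dimension, there is a largest $q$ with $H^q(G_\cl)\ne0$. In the Leray spectral sequence of $\pi$, the term $E_2^{2,q}\cong H^q(G_\cl)$ survives, because $E_2^{0,q+1}=0$. Thus $H^{q+2}(N_\cl)\ne0$. This contradicts Proposition~\ref{acyclic}.\qed

\section{Inverse function theorem}

\subsection{Leaves}

Choose a spray of $X$. For $w\in W_0$, let $\rho(w)$ be the vector field on the base underlying $[Q,\sum w^av_a]$. Its flow $x\mapsto x\cdot(tw)$ is induced by dg automorphisms. At a classical point $x$, the values of the $\rho(w)$ span $\partial(T^{-1}_xX)\subset T_x^0X$.

We apply the orbit theorem \cite{Ste,Sus} to these vector fields. It says that the orbits of the group generated by their flows are connected immersed submanifolds, whose tangent spaces are spanned by the transforms of the fields under the group. Moreover, a smooth map with image in an orbit is smooth as a map into that orbit. Automorphisms preserve $X_\cl$ and the spaces $\partial(T_x^{-1}X)$. So the orbit of a classical point lies in $X_\cl$, and has these spaces as its tangent spaces. These orbits are the \textbf{leaves} of $X$. Let $\Lambda(X)$ be their disjoint union, each leaf having its own manifold topology.

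\begin{lem}
A morphism $f:X\to Y$ induces a smooth map $\Lambda(f):\Lambda(X)\to\Lambda(Y)$.
\end{lem}
\begin{proof}
It suffices to show that $f$ maps each curve $\gamma(t)=x\cdot(tw)$, with $x$ classical, into one leaf. The velocity of $f\gamma$ is $\partial$ applied to $Tf(\sum w^av_a(\gamma(t)))$. The latter vector is a combination, with coefficients smooth in $t$, of the chosen vector fields of degree $-1$ on $Y$. So $f\gamma$ is an integral curve of a time-dependent vector field $\rho(c(t))$, which is tangent to all leaves. By uniqueness of integral curves, the leaf containing $f\gamma(t)$ is locally constant in $t$.
\end{proof}

An injective smooth map which is bijective on tangent spaces is an open embedding. The lemma therefore shows that $\Lambda(X)$ is independent of the spray, that $\Lambda(X|_U)=\Lambda(X)\cap U$ for open $U$, and that $\Lambda$ preserves products. We have $\Lambda(DW)=W_0$ and $\Lambda(T[1]B)=B$.

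\begin{defn}
A morphism $f$ is a \textbf{leafwise equivalence} if it is \'etale and $\Lambda(f)$ is a weak homotopy equivalence. A \textbf{germ} from $X$ to $Y$ is a morphism given near $X_\cl$. Two germs are \textbf{homotopic}, written $f_0\simeq f_1$, if they are the restrictions to $t=0$ and $t=1$ of a germ from $X\times T[1]\rr$ to $Y$.
\end{defn}

Germs can be composed. Homotopy is compatible with composition, and it is an equivalence relation by the usual reparametrization.

\begin{lem}\label{homotopy}
Let $f_0\simeq f_1:X\to Y$. Then $\Lambda(f_0)$ and $\Lambda(f_1)$ are homotopic, and $f_0$ and $f_1$ induce the same map $H^*(Y)\to H^*(X)$. Moreover, $f_0$ is \'etale at a classical point $x$ if and only if $f_1$ is.
\end{lem}
\begin{proof}
Let $F$ be a homotopy. The first claim follows by applying $\Lambda$ to $F$. The second follows by integration over $t\in I$, using Lemma~\ref{coh}(ii).

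For the third, restrict the cone of the tangent map of $F$ to $\{x\}\times T[1]\rr$. This is a dg module $\Omega(\rr)\otimes K$ with $K$ finite-dimensional, and its differential has the form $\delta_t+dt\,(\partial/\partial t+A_t)$. The complex $(K,\delta_t)$ is acyclic exactly when $F(\,\cdot\,,t)$ is \'etale at $x$. Since the differential squares to zero, $\delta_t$ is parallel for the connection $\partial/\partial t+A_t$. So all the complexes $(K,\delta_t)$ are isomorphic.
\end{proof}

\subsection{Construction of a homotopy section}

\begin{prop}\label{section}
Let $f:X\to Y$ be a leafwise equivalence. There is a germ $g$ from $Y$ to $X$ with $fg\simeq\id$.
\end{prop}

Fix a spray of $Y$. We first reduce to the case where $f$ is a submersion. In \eqref{fact}, choose $X'\subset X\times DW$ so that its base meets the fiber over each point of $X$ in a ball around $0$. Then $\Lambda(X')$ deformation retracts onto $\Lambda(X)$. So the submersion $f'=e\circ(f\times\id)$ is a leafwise equivalence. If $(g,w)$ is a germ from $Y$ to $X'$ with $f'\circ(g,w)\simeq\id$, then $fg\simeq(fg)\cdot w\simeq\id$.

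Assume from now on that $f$ is a submersion. Let $w=(w_1,w_2,\dots)$ be a sequence in $W(T)$, of which only finitely many terms are non-zero near any point. For $a:T\to Y$, put $a\cdot w=((a\cdot w_1)\cdot w_2)\cdots$. On an open part of $Y\times T[1]\rr^d$, define a \emph{solution} to be a pair $(g,w)$, consisting of a morphism $g$ to $X$ and such a sequence $w$, with
\begin{equation}\label{sol}
f\circ g=\pr_Y\cdot w\,.
\end{equation}
Solutions form a sheaf, and they can be pulled back along morphisms over $Y$.

Call a closed set $C\subset Y_\cl$ \emph{good} if, for every $d\ge0$, every solution near $C\times\partial I^d$ extends to a solution near $C\times I^d$. Here $\partial I^0=\emptyset$. If $Y_\cl$ is good, the case $d=0$ gives a germ $g$ with $fg=\id\cdot w$, and $\id\cdot(tw)$ is the required homotopy.

\begin{lem}\label{point}
Every point $y\in Y_\cl$ is good.
\end{lem}
\begin{proof}
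Consider a solution near $\{y\}\times\partial I^d$. By compactness, it involves only $w_1,\dots,w_k$, for some $k$. Restrict it to $\{y\}\times T[1]\rr^d$ and apply $\Lambda$. Near $\partial I^d$, this gives smooth maps $x$ to $\Lambda(X)$ and $\omega$ to $W_0^k$, with $f\circ x=y\cdot\omega$.

Extend the germ of $\omega$ smoothly to $I^d$. Then $b_0=y\cdot\omega$ maps $I^d$ into the leaf $O$ of $y$. Since $\Lambda(f)$ is a weak homotopy equivalence, the germ of $x$ extends to a map $x:I^d\to\Lambda(X)$ for which there is a homotopy $b_t:I^d\to O$ from $b_0$ to $b_1=f\circ x$, stationary near $\partial I^d$. By smooth approximation, we may take $x$ and the homotopy to be smooth.

The map $O\times W_0\to O\times O$, $(a,w)\mapsto(a,a\cdot w)$, is submersive along $O\times0$. Restrict it to a subbundle complementary to the kernel of $\rho:O\times W_0\to TO$. The restriction identifies a neighborhood of the zero section with a neighborhood of the diagonal. So there is a smooth $W_0$-valued map $\kappa$, defined near the diagonal, with
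$$a\cdot\kappa(a,a')=a',\qquad\kappa(a,a)=0\,.$$
For large $l$, define $\omega_{k+i}=\kappa(b_{(i-1)/l},b_{i/l})$, for $1\le i\le l$. These maps vanish near $\partial I^d$, and
$$f\circ x=y\cdot(\omega_1,\dots,\omega_{k+l})\quad\text{on }I^d.$$

Now let $E$ be the pullback of $f$ along the composed spray $Y\times(DW)^{k+l}\to Y$. The projection $E\to Y\times(DW)^{k+l}\to Y$ onto the first factor is an \'etale submersion. Solutions with $k+l$ terms are exactly the lifts of $\pr_Y$ to $E$. We have constructed a smooth lift $\{y\}\times I^d\to E_\cl$, which agrees near the boundary with the given solution. Lemma~\ref{lift} finishes the proof.
\end{proof}

\begin{lem}\label{glue}
Let $C\subset Y_\cl$ be closed, and let $\varphi\in\O(Y)^0$ induce a proper map $C\to\rr$. If all level sets of this map are good, then $C$ is good.
\end{lem}
\begin{proof}
Write $C[a,b]=C\cap\varphi^{-1}[a,b]$ and $C[c]=C[c,c]$. Let $\sigma$ be a solution near $C\times\partial I^d$. For each $c$, it extends near $C[c]\times I^d$. By properness, this extension is defined, and is compatible with $\sigma$, over $C[c-\varepsilon,c+\varepsilon]$ for some $\varepsilon>0$. Hence there are a subdivision $(c_i)_{i\in\zz}$ of $\rr$ and extensions $\sigma_i$ of $\sigma$ near $C[c_i,c_{i+1}]\times I^d$.

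Define a solution near $C[c_i]\times\partial(I^d\times I)$ as follows. Take $\sigma_{i-1}$ near $I^d\times0$, take $\sigma_i$ near $I^d\times1$, and take $\sigma$ near $\partial I^d\times I$, each pulled back so as to be independent of the last variable $t$. Since $C[c_i]$ is good, this extends to a solution $F_i$ near $C[c_i]\times I^{d+1}$. For small $\varepsilon_i>0$, the solution $F_i$ is defined, and has the stated boundary germs, over $C[c_i-\varepsilon_i,c_i+\varepsilon_i]$. We take these intervals to be disjoint.

Let $\chi_i:\rr\to I$ be smooth, equal to $0$ near $c_i-\varepsilon_i$ and to $1$ near $c_i+\varepsilon_i$. The function $t=\chi_i(\varphi)$ defines a morphism $Y\to T[1]\rr$, and hence a morphism $Y\times T[1]\rr^d\to Y\times T[1]\rr^{d+1}$ over $Y$. Pull $F_i$ back along it. The result is a solution near $C[c_i-\varepsilon_i,c_i+\varepsilon_i]\times I^d$. It extends $\sigma$, and it agrees with $\sigma_{i-1}$ near the lower level and with $\sigma_i$ near the upper level. Glue these solutions to the $\sigma_i$ over the sets $C[c_i+\varepsilon_i,c_{i+1}-\varepsilon_{i+1}]$.
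\end{proof}

\begin{proof}[Proof of Proposition~\ref{section}]
Choose $\varphi_0,\dots,\varphi_n\in\O(Y)^0$ which separate the points of the base, with $\varphi_0$ proper. The common level sets in $Y_\cl$ of $\varphi_0,\dots,\varphi_n$ are empty or points, so they are good by Lemma~\ref{point}. By Lemma~\ref{glue} and descending induction on $i$, the common level sets of $\varphi_0,\dots,\varphi_i$, which are compact, are good. A last application of the lemma, to $\varphi_0$, shows that $Y_\cl$ is good.
\end{proof}

\subsection{Proof of Theorem C}

Let $f:X\to Y$ be a leafwise equivalence, and choose $g$ with $fg\simeq\id$. By Lemma~\ref{homotopy}, a representative of $g$ is again a leafwise equivalence. So there is a germ $h$ with $gh\simeq\id$. Then $f\simeq fgh\simeq h$, and therefore $gf\simeq\id$.

Conversely, suppose that $g$ is a homotopy inverse of the germ of $f$. By Lemma~\ref{homotopy}, $\Lambda(f)$ is a homotopy equivalence, and $gf$ and $fg$ are \'etale. For a classical point $x$, both composites of consecutive arrows in
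$$T_xX\longrightarrow T_{f(x)}Y\longrightarrow T_{gf(x)}X\longrightarrow T_{fgf(x)}Y$$
are quasi-isomorphisms. So the middle arrow is one, and hence so is the first. Thus $f$ is a leafwise equivalence.

Lemma~\ref{homotopy} now shows that leafwise equivalences are quasi-isomorphisms.

Finally, let $\mathscr H$ be the category of dg manifolds and homotopy classes of germs. We have shown that $\C_\infty\to\mathscr H$ inverts the leafwise equivalences. Any functor which inverts them inverts the inclusions of open neighborhoods of classical loci, so it extends uniquely to germs. It also inverts the projections $X\times T[1]\rr\to X$, so it identifies homotopic germs. Hence it factors uniquely through $\mathscr H$, and $\mathscr H$ is the localization.\qed

\begin{rmk}
In contrast with Carchedi's theorem for $\C_0$, a quasi-isomorphism in $\C_1$ need not be \'etale. An example is the abelianization $\mathfrak g[1]\to\rr[1]$ of the non-abelian Lie algebra of dimension two.
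\end{rmk}

\appendix

\section{Submersions with acyclic fibers}

The following fact is well known; compare \cite{Cra}. We include a proof because the submersions to which we apply it need not be fiber bundles.

\begin{lem}\label{top}
Let $j\ge1$. Let $\pi:P\to B$ be a submersion of manifolds whose fibers are non-empty and connected, and have no cohomology in degrees $0<i<j$. Then $\pi^*:H^i(B)\to H^i(P)$ is bijective for $i<j$ and injective for $i=j$.
\end{lem}
\begin{proof}
We may assume that $B$, and hence $P$, is connected. Let $b=\dim B$, let $d$ be the dimension of the fibers, and write $\ori$ for real orientation sheaves. By Poincar\'e duality, the stalk of $R^q\pi_!\,\ori_P$ at a point is $H_{d-q}$ of the fiber. So this sheaf vanishes for $q>d$ and for $d-j<q<d$. For $q=d$, integration along the fibers identifies it with $\ori_B$. The Leray spectral sequence with compact supports has no columns beyond the $b$-th. It follows that
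$$\pi_*:H_c^{b+d-i}(P,\ori_P)\longrightarrow H_c^{b-i}(B,\ori_B)$$
is bijective for $i<j$ and surjective for $i=j$. Its transpose is $\pi^*$.
\end{proof}

\end{document}
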